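\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\DeclareMathOperator{\vol}{vol}
\def\<{\langle}
\def\>{\rangle}
\def\ge{\geqslant}
\def\le{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Mean and random Lyapunov exponents for $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

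\begin{abstract}
Dedieu and Shub proved that for a unitarily invariant random complex matrix, the expected logarithms of the moduli of the eigenvalues majorize the Lyapunov exponents. We solve the corresponding problem for all reductive groups $G$ over non-archimedean local fields.

Let $K$ be a compact subgroup that permutes the minimal parabolic subgroups of $G$ transitively. We show that the Newton point of a random element of $Kg$ has the same distribution as the Langlands retraction of the Iwasawa projection of a random element of $gK$. This holds for ordinary and for Frobenius-twisted conjugation, and it gives the Dedieu--Shub inequality with an exact error term. Conversely, a parahoric subgroup satisfies the inequality for all invariant measures only if it is special. At Iwahori level the inequality may fail for a single double coset.
\end{abstract}

\maketitle

\section*{Introduction}

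\subsection{Mean exponents and random exponents}
Let $F$ be a local field and $\mu$ a probability measure on $\GL_n(F)$ with finite first moment. Its \emph{random exponents} $\lambda_1\ge\dots\ge\lambda_n$ are the Lyapunov exponents of a long product of independent matrices with law $\mu$. Its \emph{mean exponents} are the integrals $\bar\nu_i=\int\nu_i(g)\,d\mu(g)$, where $\nu_1(g)\ge\dots\ge\nu_n(g)$ are the logarithms of the absolute values of the eigenvalues of $g$. For general $\mu$, neither sequence bounds the other.

Burns, Pugh, Shub and Wilkinson \cite{BPSW} asked whether, in a sufficiently rich family of dynamical systems, the exponents of a random composition give lower bounds for the average exponents of the individual systems. Dedieu and Shub \cite{DS} proved this for complex matrices: if $F=\BC$ and $\mu$ is invariant under the unitary group, then
\begin{equation}\label{eq:DS}
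\bar\nu_1+\dots+\bar\nu_i\ \ge\ \lambda_1+\dots+\lambda_i\qquad\text{for all } i .
\end{equation}
For rotation invariant measures on $\SL_2(\BR)$, equality holds by Avila and Bochi \cite{AB}. For $\GL_n(\BR)$, Armentano, Chinta, Sahi and Shub \cite{ACSS} obtained a version with a constant factor depending on the dimension. See also Paik \cite{Pa}.

This paper treats the non-archimedean fields. There the random exponents of invariant measures were studied by Van Peski \cite{VP} and Shen \cite{Sh}. We have not found their comparison with the mean exponents in the literature.

\subsection{Main result}
Let $\bG$ be a connected reductive group over a non-archimedean local field $F$ of any characteristic, and $G=\bG(F)$. Let $P_0$ be a minimal parabolic subgroup. We call a compact subgroup $K$ \emph{transitive} if $G=KP_0$. Special parahoric subgroups are transitive. A transitive subgroup need not be open: the unit group of the unramified quadratic extension of $F$ is transitive in $\GL_2(F)$.

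Let $\fa$ be the real span of the cocharacters of a maximal split torus. We write $\nu: G\to\fa$ for the Newton point, which records the absolute values of the eigenvalues, and $H: G\to\fa$ for the Iwasawa projection defined by $G=KP_0$. The Langlands retraction $r(y)$ of $y\in\fa$ is the dominant element nearest to $y$.

\begin{theorem}\label{thm:intro1}
Let $K$ be transitive, $g\in G$, and let $k\in K$ be Haar distributed. Then $\nu(kg)$ and $r(H(gk))$ have the same distribution.
\end{theorem}

For $G=\GL_n(F)$ and $K=\GL_n(\CO)$, this says that the polygon $i\mapsto\nu_1(kg)+\dots+\nu_i(kg)$ is distributed as the least concave majorant of $i\mapsto\log\|gke_1\wedge\dots\wedge gke_i\|$.

For a probability measure $\mu$ on $G$, let $\lambda_\mu\in\fa$ be its Lyapunov vector and $\bar\nu_\mu=\int\nu\,d\mu$. In these terms \eqref{eq:DS} reads $\bar\nu_\mu\ge\lambda_\mu$ in the dominance order.

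\begin{theorem}\label{thm:intro2}
Let $K$ be transitive and let $\mu$ be a left $K$-invariant probability measure on $G$ with finite first moment. Then
\[
\bar\nu_\mu-\lambda_\mu=\int_G\int_K\bigl(r(H(gk))-H(gk)\bigr)\,dk\,d\mu(g)\ \ge\ 0 .
\]
If $\lambda_\mu$ is not central, then $\bar\nu_\mu\neq\lambda_\mu$.
\end{theorem}

Both results are proved for twisted conjugation as well, and in particular for the Newton points of $\sigma$-conjugacy classes. See Theorems \ref{thm:law} and \ref{thm:DS}. We also obtain the exact distribution of the Newton point of a product of independent invariant random elements (Corollary \ref{cor:prod}).

\subsection{Comparison at other parahoric levels}
An open compact subgroup always gives a family of full dimension. This is not enough for the inequality, even if the subgroup is a maximal parahoric.

\begin{theorem}\label{thm:intro3}
For a parahoric subgroup $K$ of $G$, the following are equivalent:
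\begin{enumerate}
\item $K$ is special;
\item $\bar\nu_\mu\ge\lambda_\mu$ for every left $K$-invariant $\mu$ with finite first moment;
\item $\bar\nu_\mu\ge\lambda_\mu$ for every $K$-bi-invariant $\mu$ supported on at most two double cosets.
\end{enumerate}
\end{theorem}

For an arbitrary compact open subgroup, we show that (3) forces transitivity on $G/P$ for every maximal parabolic subgroup $P$ (Proposition \ref{prop:nec}). This condition is weaker than $G=KP_0$, and it is not sufficient (Proposition \ref{prop:singer}). We do not classify the groups that lie between the two conditions. Proposition \ref{prop:iwahori} gives a single Iwahori double coset in $\SL_3(F)$ on which the inequality fails.

\subsection{Strategy}
Theorem \ref{thm:intro1} is proved by induction on the rank.
\begin{itemize}
\item An element with non-central Newton point has a unique attracting fixed point on a suitable flag variety $G/P$.
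\item Following \cite{DS}, we consider the space of pairs $(k,\xi)$ with $kg\xi=\xi$, and its projections to $K$ and to $G/P$. Over $\BC$, the two resulting measures differ by a Jacobian factor. By the ultrametric inequality, they agree on the attracting locus. This moves the problem to the Levi factor of $P$.
\item Only one central Newton point can occur, so its probability is determined by the others.
\end{itemize}

This induction is a geometric counterpart of Casselman's theorem on characters and Jacquet modules \cite{Ca} and of Clozel's formula for compact traces \cite{Cl}. Kret \cite{Kr} used those results to count points on basic Newton strata by truncating Satake transforms. For hyperspecial $K$, Theorem \ref{thm:intro1} is close to these formulas, and we expect that it can be derived from them. Our proof uses no harmonic analysis and does not require $K$ to be open.

For Theorem \ref{thm:intro3}, we take two strongly contracting elements and express both exponents through a logarithmic kernel on a flag variety. The irreducibility of a generalized Steinberg representation shows that this kernel detects the $K$-orbits.

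\section{Preliminary}

\subsection{Reductive groups and twisted cosets}\label{sec:groups}
Let $\CO$ be the ring of integers of $F$, $\varpi$ a uniformizer and $q$ the cardinality of the residue field. We normalize $|\varpi|=q^{-1}$ and take all logarithms to the base $q$. Haar measures on compact groups have total mass $1$. Boldface letters denote algebraic groups, and the corresponding ordinary letters denote their $F$-points.

Fix a maximal split torus $\bS\subset\bP_0$ with centralizer $\bM_0$. Let $W$ be the relative Weyl group, $\Delta$ the set of simple roots, and $2\rho$ the sum of the positive roots counted with multiplicity. Put $\fa=X_*(\bS)\otimes\BR$. For dominant $x\in\fa$, let $J(x)=\{\alpha\in\Delta;\ \<\alpha,x\>=0\}$. We call $x$ \emph{central} if $J(x)=\Delta$. We write $x\ge y$ if $x-y$ is a nonnegative combination of simple coroots.

Let $H_0: P_0\to\fa$ be the homomorphism with $\<\chi,H_0(p)\>=\log|\chi(p)|$ for all $F$-rational characters $\chi$ of $\bP_0$. It vanishes on compact subgroups.

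For $J\subset\Delta$, let $P_J=M_JN_J$ be the standard parabolic subgroup and $\fp_J\subset\fg$ its Lie algebra. The stabilizer of $\fp_J$ in $G$ is $P_J$. Indeed, it contains $P_J$, so it is a standard parabolic subgroup, and the reflection $s_\alpha$ does not preserve the roots of $\fp_J$ when $\alpha\notin J$.

To include twisted conjugation, let $\bG$ be the identity component of a smooth affine $F$-group $\bG^+$, and fix a coset of $G$ in $\bG^+(F)$. The pairs $(\bS,\bP_0)$ are conjugate under $G$, so we may write this coset as $G\tau$, where $\tau$ normalizes $\bS$ and $\bP_0$. Let $\theta$ denote the action of $\tau$ on $\bG$, $\fa$ and $\Delta$. Fix $e\ge1$ with $\tau^e\in G$. Then $\tau^e\in M_0$, so $\theta^e$ is trivial on $\fa$.

Ordinary conjugation is the case $\tau=1$, $e=1$. For Frobenius conjugation, take $\bG=\mathrm{Res}_{E/F}\bG'_E$, with $E/F$ finite unramified and $\bG'$ reductive over $F$, and the coset $\bG'(E)\sigma$ in $\bG'(E)\rtimes\mathrm{Gal}(E/F)$.

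If $\theta(J)=J$, then $g\tau$ acts on the compact $F$-analytic manifold $G/P_J$ by $hP_J\mapsto g\theta(h)P_J$. In this case $(M_J,\tau)$ is a pair of the same kind as $(G,\tau)$, with simple roots $J$. We mark the objects attached to it by a subscript $J$, and write $\pi$ for the projections $P_J\to M_J$ and $P_J\tau\to M_J\tau$.

\subsection{Newton points}\label{sec:newton}
For $\alpha\in\Delta$, let $v_\alpha$ be a generator of the top exterior power of $\mathrm{Lie}\,N_{\Delta-\{\alpha\}}$, and let $V_\alpha$ be the span of $Gv_\alpha$ in the exterior algebra of $\fg$. The group $P_{\Delta-\{\alpha\}}$ acts on $v_\alpha$ by a character $\chi_\alpha$, which is a positive multiple of the fundamental weight attached to $\alpha$. The $\chi_\alpha$-weight space of $V_\alpha$ is $Fv_\alpha$, and the other $\bS$-weights are obtained from $\chi_\alpha$ by subtracting positive roots.

A \emph{standard triple} $(V,v,\chi)$ is one of the triples $(V_\alpha,v_\alpha,\chi_\alpha)$, or a triple $(F,1,\chi)$ with $\chi$ an $F$-rational character of $\bG$. The characters in these triples span the dual of $\fa$.

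Every $h\in G$ has a power $h^N=ac$, where $a$ lies in a split torus, $c$ lies in a compact subgroup, and $a$ and $c$ commute. This follows from the Jordan decomposition and the structure of tori over $F$; in positive characteristic one first passes to a semisimple power of $h$. After conjugation, $a\in S$ and $H_0(a)$ is dominant. The \emph{Newton point} of $h$ is $\nu(h)=H_0(a)/N$. It has the following property.

(a) In any rational representation of $\bG$ over $F$, the absolute values of the eigenvalues of $h$ are the numbers $q^{\<\chi',\nu(h)\>}$, where $\chi'$ runs over the $\bS$-weights.

In particular, for a standard triple, $\<\chi,\nu(h)\>$ is the logarithm of the spectral radius of $h$ on $V$. Hence $\nu$ is well defined, conjugation invariant and locally constant.

For $\gamma\in G\tau$, put $\nu(\gamma)=\nu(\gamma^e)/e$. This point is fixed by $\theta$, because $\theta(\gamma^e)$ is conjugate to $\gamma^e$. In the Frobenius case it is the usual Newton point, except that we use $\log|\cdot|$ in place of the valuation.

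\subsection{The Iwasawa projection and the Langlands retraction}\label{sec:iwasawa}
Let $K$ be transitive. Write $\gamma\in G\tau$ as $kp\tau$ with $k\in K$ and $p\in P_0$, and put
\[
Y(\gamma)=H_0(p),\qquad H(\gamma)=\frac1e H_0\bigl((p\tau)^e\bigr)=\frac1e\Bigl(\sum_{i=0}^{e-1}\theta^iY(\gamma)+H_0(\tau^e)\Bigr).
\]
Since $K\cap P_0$ is compact, these functions are well defined, left $K$-invariant and right $(K\cap P_0)$-invariant. The point $H(\gamma)$ is fixed by $\theta$. If $(V,v,\chi)$ is a standard triple with a $K$-invariant ultrametric norm, then
\begin{equation}\label{eq:norm}
\<\chi,H_0(p)\>=\log\frac{\|kpv\|}{\|v\|}.
\end{equation}
So $Y$ and $H$ are locally constant.

Fix an inner product on $\fa$ invariant under $W$ and $\theta$, and let $r(y)$ be the dominant element nearest to $y$. Then $r$ commutes with $\theta$. By the usual description of the nearest point of a convex cone,

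(a) for dominant $x$, we have $r(y)=x$ if and only if $x-y\in\sum_{\alpha\in J(x)}\BR_{\ge0}\,\alpha^\vee$.

In particular $r(y)\ge y$. Applying (a) to both $G$ and $M_J$, we get

(b) if $x$ is dominant and $J=J(x)$, then $r(y)=x$ if and only if $r_J(y)=x$.

\subsection{Lyapunov vectors}
A probability measure $\mu$ on $G\tau$ has \emph{finite first moment} if the functions $g\tau\mapsto\log\|g^{\pm1}\|_V$ are integrable for all standard triples. Then $\bar\nu_\mu=\int\nu\,d\mu$ exists. Let $\gamma_1,\gamma_2,\dots$ be independent with law $\mu$. The \emph{Lyapunov vector} $\lambda_\mu\in\fa$ is defined by
\[
\<\chi,\lambda_\mu\>=\lim_{n\to\infty,\ e\mid n}\frac1n\log\|\gamma_n\cdots\gamma_1\|_V
\]
for all standard triples. The limit exists almost surely and in expectation by Furstenberg and Kesten \cite{FK}. For $G=\GL_n(F)$ and $\tau=1$, we have $\lambda_\mu=(\lambda_1,\dots,\lambda_n)$.

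\section{Distribution of Newton points}

In this section $K$ is transitive.

\subsection{Attracting fixed points}
A fixed point of an analytic map is \emph{attracting} if all eigenvalues of the derivative at that point have absolute value less than $1$.

Let $x\in\fa$ be dominant and fixed by $\theta$, and put $J=J(x)$. The point $hP_J$ is fixed by $\delta\in G\tau$ if and only if $h^{-1}\delta h\in P_J\tau$. We say that this fixed point has \emph{type $x$} if $\nu_J(\pi(h^{-1}\delta h))=x$. The condition does not depend on the choice of $h$.

\begin{lemma}\label{lem:fixed}
Let $\delta\in G\tau$. Then $\nu(\delta)=x$ if and only if $\delta$ has a fixed point of type $x$ on $G/P_J$. Such a fixed point is unique and attracting.
\end{lemma}

\begin{proof}
Let $\fg(\delta)\subset\fg$ be the $F$-subspace given by the generalized eigenspaces of $\Ad(\delta)$ with eigenvalues of absolute value at least $1$. It is stable under $\Ad(\delta)$, and it does not change if $\delta$ is replaced by a positive power.

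Suppose that $\nu(\delta)=x$. After conjugation, $\delta^N=ac$ as in \S\ref{sec:newton}, with $e\mid N$, $a\in S$ and $H_0(a)=Nx$. Then $\fg(\delta)=\fp_J$. So $\delta\tau^{-1}$ stabilizes $\fp_J$, which gives $\delta\in P_J\tau$. Now $c\in P_J$ and $\pi(\delta)^N=a\pi(c)$. Hence $\nu_J(\pi(\delta))=x$.

Conversely, suppose that $\delta\in P_J\tau$ and $\nu_J(\pi(\delta))=x$. The elements $\delta^e$ and $\pi(\delta)^e$ have the same eigenvalues in every rational representation of $\bP_J$. We apply \S\ref{sec:newton} (a) to $\bM_J$. The standard triples of $\bG$ give $\nu(\delta)=x$. The representations $\fp_J$ and $\fg/\fp_J$ show that the eigenvalues of $\Ad(\delta)$ have absolute value at least $1$ on $\fp_J$, and less than $1$ on the tangent space $\fg/\fp_J$. So the fixed point is attracting, and $\fg(\delta)=\fp_J$.

By conjugation, any fixed point $hP_J$ of type $x$ satisfies $\Ad(h)\fp_J=\fg(\delta)$. This proves uniqueness.
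\end{proof}

\subsection{The space of fixed points}\label{sec:Z}
Fix $\gamma\in G\tau$ and a $\theta$-stable subset $J\subset\Delta$. Let $m$ be the $K$-invariant probability measure on $X=G/P_J$. For $\xi,\eta\in X$, the set $\{k\in K;\ k\xi=\eta\}$ is a coset of the stabilizer of $\eta$ in $K$. Let $\omega_{\xi,\eta}$ be its invariant probability measure. We need two properties.

(a) For every $\xi$, we have $\int_X\omega_{\xi,\eta}\,dm(\eta)=dk$.

(b) If $\Omega$ is a coset of an open normal subgroup $K'$ of $K$, then $\omega_{\xi,\eta}(\Omega)$ depends only on the orbits $K'\xi$ and $K'\eta$.

Property (a) holds because the integral is a left invariant probability measure on $K$. Property (b) follows from $\omega_{u\xi,u'\eta}=u'\omega_{\xi,\eta}u^{-1}$. The $K'$-orbits are closed and finite in number, so they are open.

Put
\[
Z=\{(k,\xi)\in K\times X;\ k\gamma\xi=\xi\}.
\]
Let $\zeta$ be the probability measure on $Z$ obtained by choosing $\xi$ with law $m$, and then $k$ with law $\omega_{\gamma\xi,\xi}$.

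\begin{proposition}\label{prop:local}
Let $(k_0,\xi_0)\in Z$, where $\xi_0$ is attracting for $k_0\gamma$. Then the first projection maps a compact open neighborhood of $(k_0,\xi_0)$ in $Z$ homeomorphically onto an open subset of $K$, and on this neighborhood it carries $\zeta$ to $dk$.
\end{proposition}

\begin{proof}
Use a chart to identify a neighborhood of $\xi_0$ with an open subset of its tangent space. Let $D$ be the derivative of $k_0\gamma$ at $\xi_0$, and choose $c<1$ larger than its spectral radius. Replacing an ultrametric norm $\|t\|$ by $\max_{j\ge0}c^{-j}\|D^jt\|$, we may assume that $\|D\|\le c$.

The map $(h,\xi)\mapsto h\gamma\xi$ is analytic on $G\times X$. So there are a ball $B$ around $\xi_0$ and a compact open neighborhood $\Omega_0$ of $k_0$ in $K$ with
\[
\|k\gamma\xi-k\gamma\eta\|\le c\,\|\xi-\eta\|\qquad\text{for } k\in\Omega_0 \text{ and } \xi,\eta\in B .
\]
Shrink $\Omega_0$ so that $k\gamma\xi_0\in B$ for all $k\in\Omega_0$. Then $k\gamma$ maps $B$ into itself and has a unique fixed point $\xi(k)$ there. Hence $Z\cap(\Omega_0\times B)\to\Omega_0$ is a continuous bijection of compact spaces, and so a homeomorphism.

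Let $\Omega\subset\Omega_0$ be a coset of an open normal subgroup $K'$. Partition $B$ into finitely many balls $U$, so small that each of $U$ and $\gamma U$ lies in a single $K'$-orbit. Choose $\xi_U\in U$. Every point of an ultrametric ball is a center of it. So if $k\gamma$ sends one point of $U$ into $U$, then it maps $U$ into $U$. It follows that for $k\in\Omega_0$,
\[
\xi(k)\in U\iff k\gamma\xi_U\in U .
\]
Using (a) and then (b), we obtain
\begin{align*}
\vol(\Omega)&=\sum_U\vol\{k\in\Omega;\ k\gamma\xi_U\in U\}
=\sum_U\int_U\omega_{\gamma\xi_U,\eta}(\Omega)\,dm(\eta)\\
&=\int_B\omega_{\gamma\eta,\eta}(\Omega)\,dm(\eta)=\zeta\bigl(Z\cap(\Omega\times B)\bigr).
\end{align*}
Since $K$ is profinite, a measure on $\Omega_0$ is determined by its values on such cosets.
\end{proof}

\subsection{The distribution theorem}

\begin{theorem}\label{thm:law}
Let $K$ be transitive and $\gamma\in G\tau$. Then for every dominant $x\in\fa$,
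\[
\vol\{k\in K;\ \nu(k\gamma)=x\}=\vol\{k\in K;\ r(H(\gamma k))=x\}.
\]
\end{theorem}

\begin{proof}
We use induction on the cardinality of $\Delta$. The functions $\nu(k\gamma)$ and $r(H(\gamma k))$ take finitely many values, all fixed by $\theta$. So we may assume that $\theta(x)=x$.

Suppose first that $J=J(x)\neq\Delta$. Let $Z_x\subset Z$ be the set of pairs $(k,\xi)$ such that $\xi$ has type $x$ for $k\gamma$. This set is open and closed, since $\nu_J$ is locally constant. By Lemma \ref{lem:fixed}, the first projection maps $Z_x$ bijectively onto $\{k;\ \nu(k\gamma)=x\}$, and Proposition \ref{prop:local} applies at every point of $Z_x$. Hence
\[
\vol\{k\in K;\ \nu(k\gamma)=x\}=\zeta(Z_x).
\]

We compute the right side through the second projection. Put $K_J=K\cap P_J$. For $h\in K$, write $\gamma h=h'\delta_h$ with $h'\in K$ and $\delta_h\in P_J\tau$. If $\xi=hP_J$, then $\gamma\xi=h'P_J$. So $\omega_{\gamma\xi,\xi}$ is the law of $k=huh'^{-1}$, where $u\in K_J$ is Haar distributed. For this $k$ we have $h^{-1}k\gamma h=u\delta_h$. Therefore
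\[
\zeta(Z_x)=\int_K\vol\{u\in K_J;\ \nu_J(\pi(u)\pi(\delta_h))=x\}\,dh .
\]
Since $G=KP_0$, we have $P_J=K_JP_0$. Hence $\pi(K_J)$ is a transitive subgroup of $M_J$, and its Iwasawa projection satisfies $H_J\circ\pi=H$ on $P_J\tau$. By the induction hypothesis, the integrand equals
\[
\vol\{u\in K_J;\ r_J(H(\delta_hu))=x\}=\vol\{u\in K_J;\ r_J(H(\gamma hu))=x\}.
\]
The product $hu$ is Haar distributed on $K$. By \S\ref{sec:iwasawa} (b), we get $\zeta(Z_x)=\vol\{k\in K;\ r(H(\gamma k))=x\}$, as required.

It remains to treat central $x$; this includes the case $\Delta=\emptyset$. Let $\chi$ be an $F$-rational character of $\bG$. For $k,k'\in K$, the element $(k'\gamma k)^e\gamma^{-e}$ is a product of elements of compact subgroups of $G$. Hence $|\chi((k'\gamma k)^e)|=|\chi(\gamma^e)|$. Since $\chi$ vanishes on the coroots, we get
\[
\<\chi,\nu(k\gamma)\>=\tfrac1e\log|\chi(\gamma^e)|=\<\chi,H(\gamma k)\>=\<\chi,r(H(\gamma k))\>
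\]
for all $k\in K$. A central point is determined by these pairings. So there is only one central point at which either distribution can have positive mass. The two distributions agree at all other points and have total mass $1$, so they agree there too.
\end{proof}

\section{Comparison of the exponents}

\subsection{The Iwasawa random walk}\label{sec:walk}
We keep the assumption that $K$ is transitive. Let $\gamma_1,\gamma_2,\dots$ be independent elements of $G\tau$ with left $K$-invariant laws $\mu_1,\mu_2,\dots$. Starting from $k_0\in K$, write
\[
\gamma_ik_{i-1}=k_ip_i\tau,\qquad k_i\in K,\ p_i\in P_0,
\]
and put $Y_i=H_0(p_i)$. Then
\begin{equation}\label{eq:walk}
\gamma_n\cdots\gamma_1k_0=k_n\,p_n\,\theta(p_{n-1})\cdots\theta^{n-1}(p_1)\,\tau^n .
\end{equation}
The following independence property is well known for invariant random matrices.

(a) The $Y_i$ with $i\ge2$ are independent, and $Y_i$ is distributed as $Y(\gamma k)$, where $(\gamma,k)$ has law $\mu_i\otimes dk$. If $k_0$ is Haar distributed and independent of the $\gamma_i$, the same holds for $i\ge1$.

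Indeed, $Y_i$ depends only on the coset $K\gamma_i$ and on the point $\xi_{i-1}=k_{i-1}P_0$. We may replace $\gamma_i$ by $u_i\gamma_i$, with independent Haar distributed $u_i\in K$. This shows that the points $\xi_i=\gamma_i\xi_{i-1}$, $i\ge1$, are uniformly distributed on $G/P_0$, and that they are independent of each other, of $\xi_0$, and of all the cosets $K\gamma_j$.

\begin{corollary}\label{cor:prod}
Let $\tau=1$, and let $g_1,\dots,g_n$ be independent with left $K$-invariant laws $\mu_1,\dots,\mu_n$. Then $\nu(g_n\cdots g_1)$ is distributed as $r(Y_1+\dots+Y_n)$, where the $Y_i$ are independent and $Y_i$ has the law of $H(gk)$ under $\mu_i\otimes dk$.
\end{corollary}

\begin{proof}
The law of the product is left $K$-invariant. By Theorem \ref{thm:law}, its Newton point is distributed as $r(H(g_n\cdots g_1k_0))$ for an independent Haar distributed $k_0$. Now apply \eqref{eq:walk} and (a).
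\end{proof}

\subsection{The Dedieu--Shub inequality}

\begin{theorem}\label{thm:DS}
Let $K$ be transitive and let $\mu$ be a left $K$-invariant probability measure on $G\tau$ with finite first moment. Then
\[
\lambda_\mu=\iint H(\gamma k)\,dk\,d\mu(\gamma),\qquad \bar\nu_\mu=\iint r(H(\gamma k))\,dk\,d\mu(\gamma).
\]
In particular $\bar\nu_\mu\ge\lambda_\mu$. If equality holds, then $\lambda_\mu$ is central.
\end{theorem}

\begin{proof}
Take $\mu_i=\mu$ in \S\ref{sec:walk} and fix $k_0\in K$. The $Y_i$ are integrable by \eqref{eq:norm}. Let $(V,v,\chi)$ be a standard triple. For $e\mid n$, the formulas \eqref{eq:norm} and \eqref{eq:walk} give
\[
\log\frac{\|\gamma_n\cdots\gamma_1k_0v\|}{\|v\|}=\Bigl\<\chi,\ \sum_{i=1}^n\theta^{-i}Y_i+\frac ne H_0(\tau^e)\Bigr\>.
\]
Divide by $n$ and apply the strong law of large numbers in each residue class of $i$ modulo $e$. The almost sure limit is $\iint\<\chi,H(\gamma k)\>\,dk\,d\mu(\gamma)$. Since $G=KP_0$, finitely many vectors $k_0v$ span $V$. So the operator norm has the same growth rate, which proves the first formula.

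The second formula follows from Theorem \ref{thm:law} and the $K$-invariance of $\mu$. The inequality then follows from $r(y)\ge y$.

For the last assertion, fix a Haar measure on the tangent space $\fg/\fp_0$. It is invariant under the compact group $K\cap P_0$. So its $K$-translates define a continuous $K$-invariant density on $G/P_0$, which is a multiple of the invariant probability measure. If $\gamma k=k'p\tau$, then the Jacobian of $\gamma$ at $kP_0$ for this density is
\[
\bigl|\det\bigl(\Ad(p\tau)\mid\fg/\fp_0\bigr)\bigr|=q^{-\<2\rho,H(\gamma k)\>}.
\]
By change of variables,
\begin{equation}\label{eq:jac}
\int_Kq^{-\<2\rho,H(\gamma k)\>}\,dk=1 .
\end{equation}
Suppose that $\bar\nu_\mu=\lambda_\mu$. Then $H(\gamma k)=r(H(\gamma k))$ is dominant for almost all $(\gamma,k)$, so $\<2\rho,H(\gamma k)\>\ge0$ almost everywhere. By \eqref{eq:jac}, this pairing vanishes almost everywhere. Hence $H(\gamma k)$ is central almost everywhere, and so $\lambda_\mu$ is central.
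\end{proof}

Theorems \ref{thm:intro1} and \ref{thm:intro2} are the case $\tau=1$ of Theorems \ref{thm:law} and \ref{thm:DS}.

\section{Non-transitive subgroups}

In this section $\tau=1$ and $K$ is a compact open subgroup of $G$.

\subsection{A logarithmic kernel}
Fix $\alpha\in\Delta$. Let $P=P_{\Delta-\{\alpha\}}$, let $P^-$ be the opposite parabolic subgroup, and put $X=G/P$ and $X^-=G/P^-$. Write $(V,v,\chi)$ for $(V_\alpha,v_\alpha,\chi_\alpha)$. Let $v^*\in V^*$ take the value $1$ on $v$ and vanish on the other weight spaces. The line $Fv^*$ is stable under $P^-$. The map $hP\mapsto Fhv$ embeds $X$ in the projective space of $V$.

Choose a $K$-invariant ultrametric norm on $V$, and give $V^*$ the dual norm. For $\xi=hP$ and $\eta=h'P^-$, put $v_\xi=hv$ and $v^*_\eta=h'v^*$. These vectors are defined up to scalars. Set
\[
\phi(\xi,\eta)=-\log\frac{|\<v^*_\eta,v_\xi\>|}{\|v^*_\eta\|\,\|v_\xi\|}\in[0,\infty],\qquad
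\Phi(\xi,\eta)=\int_K\phi(k\xi,\eta)\,dk .
\]
The function $h\mapsto\<v^*_\eta,hv_\xi\>$ is a nonzero regular function on $\bG$. By Weierstrass preparation, the logarithm of its absolute value is locally integrable on $G$. In particular its zero set has measure zero, and $\Phi$ is finite. The function $\Phi$ is $K$-invariant in each variable, so it is locally constant and bounded.

\begin{lemma}\label{lem:kernel}
Suppose that $K$ is not transitive on $X$. Then there are $\xi_1,\xi_2\in X$ and $\eta_1,\eta_2\in X^-$ such that the numbers $\Phi_{ij}=\Phi(\xi_i,\eta_j)$ satisfy
\[
\Phi_{11}+\Phi_{22}>\Phi_{12}+\Phi_{21}.
\]
\end{lemma}

\begin{proof}
Let $C^\infty(X)$ be the space of locally constant complex functions on $X$. Since $P$ is maximal,  $C^\infty(X)/\BC$ is a generalized Steinberg representation of $G$. It is irreducible by a theorem of Casselman; see \cite[Chapter X, \S4]{BW}.

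For a compact open subgroup $U\subset G$ and $\eta,\eta'\in X^-$, put
\[
f_{U,\eta,\eta'}(\xi)=\int_U\bigl(\phi(\xi,u\eta)-\phi(\xi,u\eta')\bigr)\,du .
\]
Up to an additive constant, this is
\[
\int_U\log\left|\frac{\<uv^*_{\eta'},v_\xi\>}{\<uv^*_\eta,v_\xi\>}\right|\,du .
\]
So $f_{U,\eta,\eta'}$ is $U$-invariant. Moreover, the span $\mathcal L\subset C^\infty(X)$ of these functions and the constants is stable under $G$.

Let $\dot s\in G$ represent $s_\alpha$, and take $\eta=P^-$ and $\eta'=\dot sP^-$. The ratio $\<\dot sv^*,v_\xi\>/\<v^*,v_\xi\>$ is defined near $\xi=P$. It vanishes at $\xi=P$ and is nonzero on a dense subset. So there are two points at which it has different nonzero absolute values. For small $U$, the function $f_{U,\eta,\eta'}$ separates these two points. By irreducibility, $\mathcal L=C^\infty(X)$.

Average over $K$. We find that $C^\infty(X)^K$ is spanned by the constants and the functions
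\[
\xi\longmapsto\int_U\bigl(\Phi(\xi,u\eta)-\Phi(\xi,u\eta')\bigr)\,du .
\]
By assumption, $C^\infty(X)^K$ contains a nonconstant function. Hence the function $\Phi(\cdot,\eta_1)-\Phi(\cdot,\eta_2)$ is nonconstant for some $\eta_1,\eta_2$. Choose $\xi_1,\xi_2$ so that its value at $\xi_1$ exceeds its value at $\xi_2$.
\end{proof}

\subsection{Construction of the measures}

\begin{proposition}\label{prop:nec}
Suppose that $K$ is not transitive on $G/P_{\Delta-\{\alpha\}}$. Then there is a $K$-bi-invariant probability measure $\mu$, supported on at most two double cosets, with $\<\chi_\alpha,\bar\nu_\mu\><\<\chi_\alpha,\lambda_\mu\>$.
\end{proposition}

\begin{proof}
Take $\xi_i,\eta_i$ as in Lemma \ref{lem:kernel}. The $G$-orbit of $(P,P^-)$ is dense in $X\times X^-$, and $\Phi$ is locally constant. So we may assume that $(\xi_i,\eta_i)=(h_iP,h_iP^-)$ for $i=1,2$. Choose $a\in S$ with $|\beta(a)|>1$ for all $\beta\in\Delta$. For $N\ge1$, put
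\[
g_i=h_ia^Nh_i^{-1},\qquad c=\log|\chi(a)|,\qquad b_i=\log\bigl(\|h_iv\|\,\|h_iv^*\|\bigr),\qquad b=\frac{b_1+b_2}2 .
\]
Let $\mu_N$ be the average of the uniform measures on $Kg_1K$ and $Kg_2K$. As $N\to\infty$, the operator $\chi(a)^{-N}g_i$ on $V$ converges to the rank one operator $\Pi_i: u\mapsto\<h_iv^*,u\>h_iv$.

We first bound the mean exponent. The element $k_1g_ik_2$ is conjugate to $k_2k_1g_i$, so it suffices to consider $kg_i$. The functions $\<\chi,\nu(kg_i)\>-Nc$ are bounded above uniformly in $k$ and $N$. They converge pointwise to the logarithm of the spectral radius of $k\Pi_i$, which is $b_i-\phi(k\xi_i,\eta_i)$. By Fatou's lemma,
\[\tag{a}
\limsup_{N\to\infty}\bigl(\<\chi,\bar\nu_{\mu_N}\>-Nc\bigr)\le b-\tfrac12(\Phi_{11}+\Phi_{22}).
\]

For the random exponent, put $\psi_i(\xi)=\log(\|g_iv_\xi\|/\|v_\xi\|)-Nc$. This is bounded above uniformly in $\xi$ and $N$. Since $\<h_iv^*,g_iu\>=\chi(a)^N\<h_iv^*,u\>$, it is bounded below by $-\phi(\xi,\eta_i)$. If $\phi(\xi,\eta_i)<\infty$, then $\psi_i(\xi)\to b_i-\phi(\xi,\eta_i)$ and $g_i\xi\to\xi_i$ as $N\to\infty$. The orbit $K\xi_i$ is open. So by dominated convergence,
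\[\tag{b}
\int_K\psi_i(k\xi)\,dk\to b_i-\Phi(\xi,\eta_i),\qquad \vol\{k\in K;\ g_ik\xi\in K\xi_i\}\to1 .
\]
Both limits are uniform in $\xi$, because $K$ has finitely many orbits on $X$.

A product of $n$ independent elements with law $\mu_N$ is distributed as
\[
A_n=k_ng_{i_n}k_{n-1}\cdots k_1g_{i_1}k_0,
\]
where all $k_j\in K$ and $i_j\in\{1,2\}$ are independent and uniform. Put $x_j=A_jP\in X$. Then
\[
\log\|A_n\|_V\ \ge\ \log\frac{\|A_nv\|}{\|v\|}=nNc+\sum_{j=1}^n\psi_{i_j}(x_{j-1}).
\]
For $j\ge2$, we have $x_{j-1}=k_{j-1}y$ with $y=g_{i_{j-1}}x_{j-2}$. Integrate over $k_{j-1}$ and use the first limit in (b). Given $y$ and $i_j$, the $j$-th summand has expectation $b_{i_j}-\Phi(y,\eta_{i_j})+o(1)$. Next integrate over $k_{j-2}$ and use the second limit in (b). This gives $y\in K\xi_{i_{j-1}}$ with probability $1-o(1)$. The error terms tend to $0$ as $N\to\infty$, uniformly in $j$.

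Since $\Phi$ is bounded and $(i_{j-1},i_j)$ is uniform, taking expectations and letting $n\to\infty$ gives
\[\tag{c}
\liminf_{N\to\infty}\bigl(\<\chi,\lambda_{\mu_N}\>-Nc\bigr)\ge b-\tfrac14(\Phi_{11}+\Phi_{12}+\Phi_{21}+\Phi_{22}).
\]
By Lemma \ref{lem:kernel}, the right side of (c) is larger than that of (a). So $\mu=\mu_N$ has the required property for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:intro3}}
After conjugation, $K$ is attached to a facet in the apartment of $\bS$. Let $W_K\subset W$ be the subgroup generated by the linear parts of the reflections in the walls containing this facet. By definition, $K$ is special if and only if $W_K=W$. By Bruhat--Tits theory \cite{BT}, there are natural bijections
\[
K\backslash G/P_J\cong W_K\backslash W/W_J\qquad\text{for } J\subset\Delta,
\]
where $W_J$ is the Weyl group of $M_J$.

If $K$ is special, then it is transitive, and (2) follows from Theorem \ref{thm:DS}. Clearly (2) implies (3).

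Suppose that $W_K\neq W$. A chamber $C$ of the reflection group $W_K$ then contains at least two chambers of $W$. Since $C$ is convex, two of them are adjacent. Write them as the translates of the dominant chamber by $w$ and $ws_\alpha$, with $\alpha\in\Delta$. Let $\omega$ be the fundamental coweight attached to $\alpha$. The points $w\omega$ and $ws_\alpha\omega$ are distinct and lie in the closure of $C$, so they are not conjugate under $W_K$. Hence $W_K\backslash W/W_{\Delta-\{\alpha\}}$ has more than one element. By Proposition \ref{prop:nec}, condition (3) fails. \qed

\subsection{A single Iwahori double coset}
Let $G=\SL_3(F)$. Choose a chain of lattices $L_j\subsetneq L_{j+1}$ in $F^3$, indexed by $j\in\mathbb Z$, with $L_{j+3}=\varpi^{-1}L_j$. Its stabilizer is an Iwahori subgroup $I$. For $i\in\{0,1,2\}$, let $s_i$ be the simple affine reflection that moves only the lattices $L_j$ with $j\equiv i \pmod 3$.

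\begin{proposition}\label{prop:iwahori}
Let $\mu$ be the uniform measure on $Is_0s_1s_2s_0I$, and put $t=q^{-1}$. Then
\[
\bar\nu_1=\frac{1-t}2,\qquad \lambda_1=\frac{(1-t)(1-t^3)}{2-t+t^2-t^3+2t^4}.
\]
In particular, $\bar\nu_1<\lambda_1$ for all $q\ge3$.
\end{proposition}

\begin{proof}
We use one step of the Deligne--Lusztig reduction \cite{DL}, which was applied to ordinary conjugation in loop groups by He \cite{He}. Write $u_w$ for the uniform measure on $IwI$. Then $\mu=u_{s_0}*u_{s_1}*u_{s_2}*u_{s_0}$. Moving the last factor to the front changes neither the mean nor the random exponents. By the quadratic relation in the Iwahori--Hecke algebra, the resulting measure is
\[
\mu'=u_{s_0}*u_{s_0}*u_{s_1}*u_{s_2}=(1-t)\,u_{s_0s_1s_2}+t\,u_{s_1s_2}.
\]
The double coset of $s_1s_2$ lies in a compact subgroup. The element $w=s_0s_1s_2$ has Newton point $(\frac12,\frac12,-1)$ and satisfies $\ell(w^n)=3n$. So $(IwI)^n=Iw^nI$, and every element of $IwI$ has this Newton point. The formula for $\bar\nu_1$ follows.

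Define the \emph{position} of a nonzero vector $z\in F^3$ to be the least $j$ with $z\in L_j$. It differs from $3\log\|z\|$ by a bounded amount. For $j\equiv i\pmod 3$, consider the action of a random element of $Is_iI$ on the lines of $L_{j+1}/L_{j-1}$. It moves position $j$ to $j+1$. It moves position $j+1$ to $j$ with probability $t$, and otherwise keeps it. The remaining positions do not change.

So under $\mu'$ the position is a Markov chain, invariant under translation by $3$, with the following transition probabilities:
\[
\begin{array}{c|ccccc}
 & \text{to }0 & \text{to }1 & \text{to }2 & \text{to }3 & \text{to }4\\ \hline
\text{from }1 & 0&0&1&0&0\\
\text{from }2 & 0&0&0&t&1-t\\
\text{from }3 & t^3(1-t)& t^2(1-t+t^2)& t(1-t)& t(1-t)&(1-t)^2
\end{array}
\]
The chain is irreducible modulo $3$. Its stationary weights at $1,2,3$ are proportional to
\[
1-t+t^4,\qquad 1-t+t^2-t^3+t^4,\qquad t .
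\]
These numbers have sum $2-t+t^2-t^3+2t^4$, and the corresponding weighted sum of the expected displacements is $3(1-t)(1-t^3)$. The ergodic theorem gives the stated growth rate for every nonzero $z$, and hence the formula for $\lambda_1$. Finally,
\[
\lambda_1-\bar\nu_1=\frac{t(1-2t)(1-t^3)}{2(2-t+t^2-t^3+2t^4)},
\]
which is positive for $t<\frac12$.
\end{proof}

\subsection{Transitivity on the Grassmannians is not sufficient}
Let $G=\GL_3(F)$, and identify $(\CO/\varpi)^3$ with $\BF_{q^3}$. Let $K$ be the inverse image of $\BF_{q^3}^\times$ in $\GL_3(\CO)$. It contains the first congruence subgroup, and it is transitive on the lines and on the planes modulo $\varpi$. So it is transitive on the lines and on the planes of $F^3$.

\begin{proposition}\label{prop:singer}
If $q\ge3$, then there is $g\in G$ such that the uniform measure on $Kg$ satisfies $\bar\nu_1<\lambda_1$.
\end{proposition}

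\begin{proof}
The map $\bar g: z\mapsto z^q-z^{q^2}$ on $\BF_{q^3}$ has rank $2$. Lift it to a matrix $g$ over $\CO$ with $|\det g|=q^{-1}$. For a unit vector $z$, the norm $\|gz\|$ is $q^{-1}$ if $z$ reduces into $\ker\bar g$, and it is $1$ otherwise. The argument of \S\ref{sec:walk}, applied to lines, gives
\[
\lambda_1=-\frac1{q^2+q+1}.
\]

Let $k\in K$ have reduction $c\in\BF_{q^3}^\times$. The $\BF_q$-linear maps $z\mapsto cz^q$ and $z\mapsto cz^{q^2}$ have trace zero. The adjugate of $\bar g$ has rank one, say $z\mapsto l(z)z_0$. So the characteristic polynomial of $c\bar g$ is $T^3+\det(c)\,l(c^{-1}z_0)\,T$.

The value $l(c^{-1}z_0)$ vanishes with probability $(q+1)/(q^2+q+1)$. In that case the characteristic polynomial of $kg$ is Eisenstein, and $\nu_1(kg)=-\frac13$. Otherwise $\nu_1(kg)=0$. Hence
\[
\bar\nu_1=-\frac{q+1}{3(q^2+q+1)}<\lambda_1 .\qedhere
\]
\end{proof}

\end{document}
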